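\documentclass[aps,prd,amsmath,nofootinbib,10pt]{revtex4-2}
\usepackage{amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title{Radially stable $\ell$-boson stars in anti-de Sitter spacetime beyond the Buchdahl limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In anti-de~Sitter spacetime, $\ell$-boson stars have been obtained numerically for $\ell\le15$. The solutions of maximum mass stay below the Buchdahl compactness $4/9$, and their stability was left open. In this article, we construct the ground state branch rigorously for every field mass $\mu\ge0$ and all large $\ell$. We prove that it is linearly stable under radial perturbations up to the first critical point of the mass, and that this stable region always contains stars with a pair of light rings. The largest compactness in the stable region tends to $8/15$ when first $\ell$ and then $\mu L$ tend to infinity, $L$ being the anti-de~Sitter radius. For every $\mu$, the branch reaches compactness arbitrarily close to $2/3$ as $\ell$ grows.
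\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

Boson stars~\cite{Kaup,RB,LP} are self-gravitating states of a complex scalar field. In anti-de~Sitter (AdS) spacetime they exist even when the field is massless~\cite{AR,BLL}, and solutions close to the vacuum have been constructed rigorously~\cite{CDK}.

The $\ell$-boson stars of Alcubierre \emph{et al.}~\cite{ell} are made of $2\ell+1$ fields that share one radial profile, so that the geometry remains spherical. With cosmological constant $\Lambda=0$, numerical work shows that they are radially stable up to the maximum mass~\cite{linear}. The compactness at that point tends to about $0.235$ as $\ell\to\infty$, and no light rings have been found among the stable solutions~\cite{extreme}. Existence and radial stability have been proved in the nonrelativistic limit~\cite{NS}.

Megevand~\cite{Megevand} computed $\ell$-boson stars in AdS for $\ell\le15$ and $\mu L=0,1$. For $\ell\ge6$, light rings appear already in the \emph{first region}, before the maximum mass is reached. The compactness of the maximum mass solutions increases with $\ell$, but stays below Buchdahl's value $4/9$~\cite{Buchdahl} in the range explored. That work left open whether the first region is stable, and whether $4/9$ is ever crossed. The first question is of particular interest because light rings of horizonless objects have been linked to instabilities~\cite{CBH}, although some solitonic boson stars with light rings appear stable in numerical evolutions~\cite{Marks}.

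In this article, we address both questions analytically for large $\ell$. We show that the stars sit near the AdS boundary, at $r\sim\sqrt{\ell}\,L$, where the Einstein-Klein-Gordon system reduces to one nonlocal Schr\"odinger equation on the half-line. We prove that the first region is radially stable and contains stars with light rings for every $\mu\ge0$. For heavy fields it also contains stars with $m(r)/r>4/9$, and we find the sharp limiting value $8/15$.

Our limit equation differs from the asymptotically flat one of Ref.~\cite{extreme}, where $r\propto\ell$. It is related in spirit to large-spin descriptions of particles in AdS~\cite{KM}. For heavy fields its solutions resemble thin shells of counter-rotating particles~\cite{Evans,GR}; see~\cite{Riojas} for the stability of thin shells in AdS. The stability criterion we use is the standard one, positivity of the second variation of the mass at fixed charge (cf.~\cite{Gleiser,LeePang}).

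The article is structured as follows. Section~\ref{model} introduces the model and its large-$\ell$ limit. The main theorem is stated and proved in Sec.~\ref{results}, and discussed in Sec.~\ref{Sec:Conclusions}. Appendices~\ref{existence} and~\ref{variation} justify the passage between the limit and finite $\ell$.

We work with signature $(-,+,+,+)$ and set $G$, $\hbar$ and the speed of light to one. We also set $L=\sqrt{-3/\Lambda}=1$, except when stating results. The letter $K$ denotes positive constants that may change from line to line.

\section{Model}\label{model}

We take the model of Ref.~\cite{Megevand}: $2\ell+1$ free, minimally coupled complex fields of mass $\mu\ge0$, of the form $(2\ell+1)^{-1/2}\phi(t,r)Y^{\ell j}$ with $j=-\ell,\dots,\ell$. The metric is
\begin{equation}
ds^2=-\sigma^2N\,dt^2+\frac{dr^2}{N}+r^2d\Sigma^2,\qquad N=1+r^2-\frac{2m}{r},
\end{equation}
where $d\Sigma^2$ is the unit round metric, and the lapse is $\alpha=\sigma\sqrt N$. Define $k^2=\ell(\ell+1)$, $P=r^2\partial_t\phi/(\sigma N)$ and $T=\frac12(r^2|\partial_r\phi|^2+|P|^2/r^2)$. The field equations are
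\begin{subequations}\label{EKG}
\begin{align}
\partial_rm&=NT+\tfrac12(\mu^2r^2+k^2)|\phi|^2,\qquad \partial_r\sigma=2T\sigma/r,\label{constraints}\\
\partial_tP&=\partial_r(r^2\sigma N\partial_r\phi)-\sigma(\mu^2r^2+k^2)\phi .
\end{align}
\end{subequations}
We impose a regular center and finite energy, which selects the reflecting condition at infinity. An $\ell$-boson star is a solution $\phi=e^{i\omega t}\phi(r)$ with real $\phi(r)$. Its mass and maximum compactness are
\begin{equation}
M=m(\infty),\qquad C_{\rm m}=\max_{r>0}\frac{m(r)}{r}.
\end{equation}
Light rings are the critical points of $\alpha^2/r^2$. Minima are stable rings and maxima are unstable ones.

We parameterize the solutions by their frequency as measured at the center,
\begin{equation}
E=\frac1k\left(\frac{\omega^2}{\alpha^2|_{r=0}}-k^2\right).
\end{equation}
The \emph{ground state branch} is the curve of nodeless solutions that starts from the lowest normal mode of AdS. Its \emph{first region} is the initial arc on which $dM/dE>0$. This arc ends at or before the first maximum of $M$.

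\subsection{Radial stability}

As in Ref.~\cite{linear}, a radial perturbation is a perturbation within the system~\eqref{EKG}. Once the constraints~\eqref{constraints} are solved with $\sigma(\infty)=1$, the evolution is Hamiltonian in $(\phi,P)$ with Hamiltonian $M$; see Eqn.~\eqref{firstvar}. It conserves the charge $Q=\int\mathrm{Im}(\bar\phi P)\,dr$. A star is a critical point of $M-\omega Q$, so $dM=\omega\,dQ$ along a branch.

Let $\cH$ be the quadratic part of $M-\omega Q$ at the star. In the frame rotating with $e^{i\omega t}$, the linearized evolution conserves $\cH$ and the charge perturbation $Q_1$. We call a star \emph{radially stable} if $\cH$ is coercive in the energy norm on perturbations with $Q_1=0$, modulo a constant phase rotation. Such perturbations then stay bounded for all time, up to that rotation. When $dM/dE\neq0$, any other perturbation differs from one of these by a displacement along the branch. In particular, there are no growing radial modes.

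\subsection{Large-$\ell$ limit}

We set $\epsilon=1/k$ and introduce the variables
\begin{equation}
z=\frac{\sqrt k}{r},\qquad \phi(r)=\epsilon z\,u(z),\qquad m=\sqrt k\,\cM(z),\qquad \sigma=e^{\epsilon S(z)},
\end{equation}
where time is now normalized so that $\sigma=1$ at the center, $z=\infty$. Note that
\begin{equation}
c(z):=z\cM(z)=m(r)/r
\end{equation}
is not rescaled. Primes will denote derivatives with respect to $z$. Define $Du=u'+u/z$ and
\begin{equation}
F=N/r^2=1+\epsilon z^2-2\epsilon z^3\cM,\qquad \Omega^2=(1+\epsilon E)e^{-2\epsilon S}.
\end{equation}
The static equations are then exactly equivalent to
\begin{subequations}\label{scaled}
\begin{align}
\cM(z)&=\frac12\int_z^\infty\left[\Big(1+\frac{\Omega^2}{F}\Big)u^2+\epsilon F(Du)^2+\frac{\epsilon\mu^2u^2}{y^2}\right]dy,\label{scaledM}\\
S(z)&=\int_z^\infty y^3\left[\frac{\Omega^2u^2}{F^2}+\epsilon(Du)^2\right]dy,\label{scaledS}\\
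0&=\int_0^\infty\sigma\left[F\,Du\,Dv+\Big(\frac{\mu^2}{z^2}+\frac{F-\Omega^2}{\epsilon F}\Big)uv\right]dz\quad\text{for all }v\in C_c^\infty(0,\infty).\label{scaledu}
\end{align}
\end{subequations}
Since $\int Du\,Dv=\int(u'v'+2uv/z^2)$, letting $\epsilon\to0$ gives $\cM=\int_z^\infty u^2$ and
\begin{equation}\label{limit}
-u''+Uu=Eu,\qquad U=\frac{\beta}{z^2}+z^2+W[u],\qquad W[u](z)=2\int_z^\infty(y^3-z^3)\,u(y)^2\,dy,
\end{equation}
with $\beta=2+\mu^2$. At zero amplitude the ground state is $z^\gamma e^{-z^2/2}$, where $\gamma\ge2$ solves $\gamma(\gamma-1)=\beta$, and its eigenvalue is $E_0=2\gamma+1$.

We write $A=\int u^2dz$ and $u=\sqrt A\,\hat u$. For a positive solution of Eqn.~\eqref{limit} we also define $C=\max c$ and the quadratic form
\begin{equation}\label{Hdef}
H[v]=\int_0^\infty\left[v'^2+(U-E)v^2-3z^2\xi^2\right]dz,\qquad \xi(z)=2\int_z^\infty uv\,dy .
\end{equation}
Here $v$ lies in the form domain of $-\partial_z^2+U$ and satisfies $\int uv=0$. We call the solution \emph{semistable} if $H\ge0$. The next two propositions are proved in the appendices, where the weighted Sobolev space $\cX$ is defined.

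\begin{proposition}\label{P:branch}
Equation~\eqref{limit} has a smooth curve of positive solutions, defined for all $E>E_0$, with $A(E_0)=0$ and $dA/dE>0$ at $E_0$. Fix $\bar E>E_0$. For all large $\ell$, the ground state branch of Eqns.~\eqref{scaled} exists as a smooth curve from $E=E_0+o(1)$ to $E=\bar E$, and its tangent spans the finite-energy solutions of the linearized static equations. As $\ell\to\infty$, $(\hat u,A)\in\cX\times\mathbb R$ and $M/\sqrt k$ converge in $C^1$ with respect to $E$ to the limiting $(\hat u,A)$ and $A$. The functions $c$ and $S$ converge uniformly in $z$ and $E$.
\end{proposition}

\begin{proposition}\label{P:stab}
For all large $\ell$, every star of the first region with $E\le\bar E$ is radially stable. If $\ell_n\to\infty$ and $E_n\to E\in(E_0,\bar E]$, with $E_n$ in the closure of the first region, then the solution of Eqn.~\eqref{limit} at $E$ is semistable.
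\end{proposition}

\section{Solutions and properties}\label{results}

\begin{theorem}
Fix $\mu L\ge0$ and $\delta>0$. There is an $\ell_0(\mu L,\delta)$ such that the following holds for every $\ell\ge\ell_0$.
\begin{enumerate}
\item[(i)] All stars of the first region are radially stable. The region ends at a critical point of $M$, which we call the critical star. Its mass lies between $K^{-1}\sqrt\ell\,L$ and $K\sqrt\ell\,L$, where $K$ depends only on $\mu L$.
\item[(ii)] The critical star, and all stable stars close enough to it, have $C_{\rm m}>1/3$ and a pair of light rings, the inner one stable and the outer one unstable.
\item[(iii)] The ground state branch contains stars with $C_{\rm m}>2/3-\delta$.
\item[(iv)] Suppose that $\mu L$ exceeds a threshold depending only on $\delta$. Then $C_{\rm m}<8/15+\delta$ throughout the first region, and the critical star satisfies
\begin{equation}
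\left|C_{\rm m}-\frac{8}{15}\right|<\delta,\qquad \left|M\sqrt{\frac{\mu}{\ell L}}-\frac{8}{15}\,5^{-1/4}\right|<\delta .
\end{equation}
\end{enumerate}
In particular, for large $\mu L$ and $\ell$ there are radially stable $\ell$-boson stars with $C_{\rm m}>1/2>4/9$.
\end{theorem}

A heuristic argument, not used in the proof, explains the constants. A thin shell of mass $A$ at position $z$ has energy $A(\beta/z^2+z^2)-A^2z^3$. It is in equilibrium when $Az=\frac23(1-\beta/z^4)$, which tends to $2/3$ for large $z$. The equilibrium mass is largest at $\beta/z^4=1/5$, where $Az=8/15$.

Until Sec.~\ref{proof} we consider only the positive solutions of Eqn.~\eqref{limit} given by Proposition~\ref{P:branch}. Constants are absolute unless stated otherwise.

\subsection{Basic identities}

The solution behaves like $z^\gamma$ at $z=0$ and has Gaussian decay at infinity. Let $\tau=\ln z$, with a dot denoting $d/d\tau$, and define
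\begin{equation}
\rho=u^2,\quad q=-\frac{u'}{u},\quad p=\rho q'=u'^2+(E-U)u^2,\quad R=z^2\rho,\quad \chi=\frac{\beta}{z^4},\quad h=1+3\chi-6c .
\end{equation}
The function $p$ acts as a radial pressure and vanishes at both ends. From $W'=-6zc$ and $p'=-U'\rho$ we obtain
\begin{equation}\label{odes}
U'=2z(1-3c-\chi),\qquad \dot c=c-R,\qquad \dot\chi=-4\chi,\qquad \dot p=-2R(1-3c-\chi).
\end{equation}
It follows, as differentiation confirms, that
\begin{equation}\label{pformula}
p=c\,(2-3c-2\chi)+g,\qquad g(\tau)=2\int_\tau^\infty c\,(1-3c+3\chi)\,d\tilde\tau .
\end{equation}

\begin{lemma}\label{L:pos}
If $p>0$ on $\{\chi\le\bar\chi\}$ for some $\bar\chi\ge1/5$, then $p>0$ everywhere.
\end{lemma}

\begin{proof}
At a zero of $1-3c-\chi$, its $\tau$-derivative equals $5\chi-1+3R$, which is positive if $\chi\ge1/5$. On $\{\chi\ge\bar\chi\}$ this function therefore changes sign at most once, from negative to positive. So $p$ first increases from zero and then possibly decreases to its positive value at $\chi=\bar\chi$.
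\end{proof}

Next we express $H$ in terms of the displacement $\zeta=\xi/\rho$. With $v=uf$ we have $H=\int(\rho f'^2-3z^2\xi^2)$ and $f=q\zeta-\zeta'/2$. For $\zeta\in C_c^\infty$, integration by parts with $\rho'=-2q\rho$ and $p'=-U'\rho$ gives
\[
\int\rho f'^2=\int\left[\tfrac14\rho\zeta''^2+\tfrac32p\zeta'^2+\tfrac12U''\rho\zeta^2\right].
\]
Since $U''/2=h+3R$ and $z^2\xi^2=R\rho\zeta^2$, we find
\begin{equation}\label{Hzeta}
H=\int_0^\infty\left[\tfrac14\rho\,\zeta''^2+\tfrac32p\,\zeta'^2+\rho h\,\zeta^2\right]dz .
\end{equation}
The identity also holds if $\zeta$ is a nonzero constant for large $z$.

Suppose that $p>0$, and let $Z(\tau)$ be locally Lipschitz. Drop the first term of Eqn.~\eqref{Hzeta}, add $0=\int d(e^{-\tau}Z\zeta^2)$, and complete the square in $\dot\zeta$. This gives
\begin{equation}\label{mult}
H\ge\int e^{-\tau}\left[Rh+\dot Z-Z-\frac{2Z^2}{3p}\right]\zeta^2\,d\tau .
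\end{equation}
The functions $v$ with $\zeta\in C_c^\infty$ are dense in the domain of $H$. When the bracket is nonnegative, Fatou's lemma extends Eqn.~\eqref{mult} to the whole domain.

Finally, $v=\partial_Eu$ satisfies
\begin{equation}\label{tangent}
-v''+(U-E)v+W_1u=u,\qquad W_1=6\int_z^\infty y^2\xi\,dy .
\end{equation}
If $dA/dE=0$, then $\int uv=0$, and multiplying by $v$ gives $H[v]=0$. Moreover, Eqn.~\eqref{tangent} shows that $\xi$ cannot vanish identically on a half-line $z>z_1$. We conclude:
\begin{equation}\label{criterion}
\text{if the bracket in Eqn.~\eqref{mult} is nonnegative, and positive for large }\tau,\text{ then }dA/dE\ne0.
\end{equation}

\subsection{Light rings}

Because $(z^2+W)'=2z(1-3c)$, light rings will appear when $C>1/3$. We show that this happens before the mass can turn.

\begin{lemma}\label{L:ring}
For every $\beta\ge2$, if $C\le1/3$ then $dA/dE\neq0$.
\end{lemma}

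\begin{proof}
Put $x=3c\le1$. Then $g>0$, so $p>0$ for $\chi\le1/2$, and hence everywhere by Lemma~\ref{L:pos}. Thus $\rho$ is log-concave, and so is its tail integral $\cM$~\cite{Prekopa}. At a maximum point $z_m$ of $c$ we have $\cM'/\cM=-1/z_m$. Therefore
\begin{equation}\label{envelope}
x\le s\,e^{1-s},\qquad s=z/z_m .
\end{equation}

We claim that, for all $\tau\le\tau'$,
\begin{equation}\label{J}
J(\tau,\tau'):=\tfrac32p(\tau)+\int_\tau^{\tau'}Rh=\tfrac32p(\tau')+\int_\tau^{\tau'}R\,(4-5x)\ \ge0 .
\end{equation}
The two expressions agree by Eqn.~\eqref{odes}. Given the claim, take $Z(\tau)=\inf_{\tau'\ge\tau}\int_\tau^{\tau'}Rh$. Then $-\frac32p\le Z\le0$, so $-Z-2Z^2/(3p)\ge0$. Also $\dot Z+Rh\ge0$, because $Z+\int_0^\tau Rh$ is nondecreasing. For large $\tau$ we have $h>0$ and $Z=0$. The lemma then follows from~\eqref{criterion}.

To prove the claim, suppose that $J$ takes a negative value. We have $J>0$ on the diagonal, $4-5x>0$ near $\tau=-\infty$, and $h>0$ near $\tau=+\infty$. Hence $J$ attains its minimum at some $\tau_a<\tau_b$, where $x_a=4/5$ and $h_b=0$. The latter means $3\chi_b=2x_b-1$. By Eqn.~\eqref{pformula}, $\frac92p_b\ge4x_b-\frac72x_b^2$. Inserting $3R=x-\dot x$ in the second expression for $J$, we get
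\begin{equation}\label{Jbound}
0>3J\ge\frac85-x_b^2-I,\qquad I=\int_{\tau_a}^{\tau_b}x(5x-4)\,d\tau .
\end{equation}
Let $s_1<1<s_2$ be the roots of $se^{1-s}=4/5$. Since $0.47e^{0.53}<0.8<1.8e^{-0.8}$, we have $s_1>0.47$ and $s_2>1.8$. Equation~\eqref{envelope} then gives
\[
I\le\int_{s_1}^{s_2}\left(5se^{2-2s}-4e^{1-s}\right)ds=\frac45\left[\Big(\frac1{s_1}-1\Big)^2-\Big(1-\frac1{s_2}\Big)^2\right]<\frac45\left[\Big(\frac{53}{47}\Big)^2-\Big(\frac49\Big)^2\right]<0.86 .
\]
Now Eqn.~\eqref{Jbound} implies $x_b>0.86$, hence $3\chi_b>0.72$. It also implies $\int_{\tau_a}^{\tau_b}x\,d\tau\ge I>0.6$, so that $\tau_b-\tau_a>0.6$.

Write $d=\tau_b-\tau$. Then $h\ge3\chi-1\ge0.72e^{4d}-1$, and we split $[\tau_a,\tau_b]$ into three parts.
\begin{itemize}
\item For $d\le0.1$, we have $h\ge-0.28$ and $\int(x-\dot x)\,d\tau\le0.1+0.14=0.24$.
\item For $0.1\le d\le0.25$, we have $h>0$.
\item For $d\ge0.25$, we have $h\ge0.95$ and $\int(x-\dot x)\,d\tau\ge(0.6-0.25)+(0.8-1)=0.15$.
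\end{itemize}
Therefore $3\int_{\tau_a}^{\tau_b}Rh\ge0.1425-0.0672>0$. The first expression in Eqn.~\eqref{J} gives $J>0$, a contradiction.
\end{proof}

\subsection{Compactness}

The absence of nodes limits the pressure. Let $B=\max\{1,\sup_zc/(1+\chi)\}$.

\begin{lemma}\label{L:pressure}
For an absolute constant $K_0\ge1$, we have $p\le\eta R$, where $\eta=K_0B^{2/3}(1+\chi)^{2/3}z^{-4/3}$.
\end{lemma}

\begin{proof}
Fix $z_0$ with $b=q'(z_0)>0$. On $[z_0/2,2z_0]$ we have $|U'|\le a:=64Bz_0(1+\chi_0)$. Suppose that $q_0=q(z_0)\ge0$; otherwise argue in the direction of decreasing $z$. For $0\le z-z_0\le\min\{b/(2a),z_0/2\}$, the Riccati equation $q'=q^2+E-U$ gives $q'\ge b/2+q^2-q_0^2$. Hence $q$ increases and $q'\ge b/2+(q-q_0)^2$.

This inequality forces blow-up within a distance $\pi/\sqrt{2b}$. Since $u>0$, that distance must exceed the length of the interval, so
\[
b\le\max\{(\sqrt2\pi a)^{2/3},\,2\pi^2z_0^{-2}\}.
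\]
The lemma follows from $p/R=q'/z^2$ and $z^{-8/3}\le\chi^{2/3}$.
\end{proof}

Comparing this upper bound with Eqn.~\eqref{pformula} shows that the inner edge of the star is steep.

\begin{lemma}\label{L:edge}
Let $0<\delta<1$. Suppose that $3c+2\chi\le2-2\delta$ and $\eta\le\eta_1\le\delta^2/10$ for all $\tau\ge\tau_1$. Then, with $\Gamma=\delta/\eta_1-1$,
\begin{equation}
p\ge\delta c,\qquad \dot c\le-\Gamma c,\qquad |g|\le8c/\Gamma\qquad\text{for }\tau\ge\tau_1 .
\end{equation}
Moreover, $E$ is bounded by a constant depending only on $\beta$ and $\tau_1$.
\end{lemma}

\begin{proof}
Note that $\Gamma\ge9/\delta$, and that $g>0$ for large $\tau$. Suppose that $g\ge-\delta c$ on $[\tau,\infty)$, with $\tau\ge\tau_1$. On this interval $p\ge\delta c$, so $R\ge\delta c/\eta_1$ and $\dot c\le-\Gamma c$. Since $|1-3c+3\chi|\le4$, it follows that $|g|\le8c/\Gamma<\delta c$. By continuity, the estimates extend down to $\tau_1$.

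In particular $c\le(z_1/z)^9$ for $z\ge z_1=e^{\tau_1}$. So $W=6\int_z^\infty yc\,dy$, and with it $U$, is bounded on $[z_1,z_1+1]$ in terms of $\beta$ and $z_1$. As $E$ is the lowest eigenvalue, $E\le\pi^2+\max_{[z_1,z_1+1]}U$.
\end{proof}

Semistability gives a constraint in the opposite direction.

\begin{lemma}\label{L:semi}
A semistable solution satisfies $B\le K$ and, at every point,
\begin{equation}\label{semi}
c\,(3c-1-3\chi)\le KB(1+\chi)\,\eta .
\end{equation}
\end{lemma}

\begin{proof}
We only need to consider a point $z_1$ where $3c_1\ge1+3\chi_1$. Choose $\zeta=1$ for $z\ge z_1$ and $\zeta=0$ for $z\le e^{-1/10}z_1$, with $|z\zeta'|+|z^2\zeta''|\le K$.

In the transition interval $c\ge0.9c_1$, because $\dot c\le c$, and $\chi\le1.5\chi_1$. Hence $h\le0$ there. The mass in that interval is at most $KB(1+\chi_1)/z_1$. By Lemma~\ref{L:pressure} and $z^{-4}\le\eta$, the first two terms of Eqn.~\eqref{Hzeta} add up to at most $KB(1+\chi_1)\eta(z_1)/z_1$. For $z\ge z_1$ we use $\chi\le\chi_1$ and $c\ge z_1\cM$ to obtain
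\[
\int_{z_1}^\infty\rho h\,dz\le\frac{c_1}{z_1}\,(1+3\chi_1-3c_1).
\]
Thus $H\ge0$ implies Eqn.~\eqref{semi}.

If $B\ge2$, evaluate Eqn.~\eqref{semi} at a point where $c=B(1+\chi)$. The left side is at least $\frac32B^2(1+\chi)^2$. Since $z^{-4/3}\le\chi^{1/3}$, the right side is at most $KB^{5/3}(1+\chi)^2$. Hence $B\le K$.
\end{proof}

\begin{proposition}\label{P:large}
For fixed $\beta$, we have $\liminf_{E\to\infty}C\ge2/3$, and the set of $E$ for which the solution is semistable is bounded.
\end{proposition}

\begin{proof}
If $C\le2/3-\delta$, then $B=1$ and Lemma~\ref{L:edge} applies with a $\tau_1$ depending only on $\beta$ and $\delta$. This bounds $E$. For a semistable solution, Lemma~\ref{L:semi} gives $c\le1/2$ beyond some $\tau_1(\beta)$. After enlarging $\tau_1(\beta)$, Lemma~\ref{L:edge} applies with $\delta=1/8$, and again bounds $E$.
\end{proof}

\subsection{Heavy fields}

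\begin{proposition}\label{P:heavy}
As $\beta\to\infty$, semistable solutions satisfy $C\le8/15+o(1)$ uniformly. Those that also have $dA/dE=0$ satisfy $C\to8/15$ and $\beta^{1/4}A\to\frac8{15}5^{-1/4}$.
\end{proposition}

\begin{proof}
Fix a small $\delta>0$ and let $\beta\to\infty$. By Lemma~\ref{L:semi}, $\eta\le K\beta^{-1/3}$ on $\{\chi\le2\}$. Let $\tau_1$ be the largest $\tau$ at which $3c+2\chi=2-2\delta$. It exists because this quantity exceeds $2$ at $\chi=1$ and tends to zero as $\tau\to\infty$. Lemma~\ref{L:edge} applies with $\Gamma\to\infty$ and gives
\begin{equation}\label{inner}
c\le c_1e^{-\Gamma(\tau-\tau_1)}\quad(\tau\ge\tau_1),\qquad p(\tau_1)=2\delta c_1+o(1)\le2\delta .
\end{equation}
At $\tau_1$ we have $3c_1-1-3\chi_1=1-2\delta-5\chi_1$. If this is positive then $c_1>1/3$, so Eqn.~\eqref{semi} yields
\begin{equation}\label{chilower}
\chi_1\ge\frac{1-2\delta}5-o(1)\ge\frac3{16}.
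\end{equation}

We now show that little mass lies in $z<z_1$. There, put $s=z/z_1$ and $n=z_1\cM-c_1$, so that $c=s(c_1+n)$ and $n$ ranges from $0$ to $n_\infty=z_1A-c_1$. By Eqn.~\eqref{odes},
\[
\tfrac12p(\tau_1)=\int_0^{n_\infty}s\,(3c+\chi-1)\,dn .
\]
For $s\ge1/2$ the integrand is at least $3n/4-\delta$, because $\frac32c_1+\chi_1-1=-\delta$. For $s\le1/2$ it is at least $8\chi_1-1/2\ge1$. Together with Eqn.~\eqref{inner}, this gives $n_\infty\le K\sqrt\delta$. Since $c_1\le C\le z_1A$, we obtain
\begin{equation}\label{shell}
C=\tfrac23(1-\chi_1)+O(\sqrt\delta),\qquad \beta^{1/4}A=\tfrac23(1-\chi_1)\chi_1^{1/4}+O(\sqrt\delta).
\end{equation}
As $\delta$ is arbitrary, Eqns.~\eqref{chilower} and~\eqref{shell} prove the first assertion.

For the second assertion, it suffices to show that $\chi_1>1/5+4\delta$ implies $dA/dE\ne0$ for large $\beta$. In that case $p>0$ everywhere, by Lemmas~\ref{L:edge} and~\ref{L:pos}. Fix a smooth function $0\le\theta(\chi)\le1$ that equals $1$ on $[1/5+2\delta,3/2]$ and is supported in $[1/5+\delta,2]$. With $Z=\theta p$, the bracket in Eqn.~\eqref{mult} equals
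\[
R\left[(1-\theta)h+\theta(5\chi-1)\right]+p\left(\dot\theta-\theta-\tfrac23\theta^2\right).
\]
Where $\chi\le1/5+2\delta$, Eqn.~\eqref{inner} gives $c=o(1)$, so $h\ge1/2$. Where $\chi\ge3/2$, we have $h\ge11/2-6C\ge1/2$. On the support of $\theta$, we have $5\chi-1\ge5\delta$ and $0<p\le\eta R=o(1)R$. The bracket is therefore at least $(5\delta-o(1))R>0$, and~\eqref{criterion} applies.
\end{proof}

\subsection{Proof of the theorem}\label{proof}

By Proposition~\ref{P:large}, we can choose $\bar E$ larger than every semistable value of $E$ and such that $C(\bar E)>2/3-\delta/2$. Proposition~\ref{P:branch} then gives (iii).

Let $E_\ell$ be the first zero of $dM/dE$ on the branch, or $\bar E$ if there is none. Let $E_*$ be any limit point of $E_\ell$ as $\ell\to\infty$. The $C^1$ convergence and $dA/dE>0$ at $E_0$ imply that $E_*$ is bounded away from $E_0$. By Proposition~\ref{P:stab}, the solution at $E_*$ is semistable, so $E_*<\bar E$. Hence, for all large $\ell$, the value $E_\ell$ is a zero of $dM/dE$, and $dA/dE=0$ at $E_*$. Statement (i) follows from Proposition~\ref{P:stab} and $M/\sqrt k\to A$.

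Lemma~\ref{L:ring} gives $C(E_*)>1/3$. So $z^2+W$ increases for small $z$, decreases on some interval, and increases again for large $z$. On compact $z$-intervals,
\[
\frac{\alpha^2}{r^2}=\sigma^2F=1+\epsilon\left(z^2+W+o(1)\right).
\]
Thus $\alpha^2/r^2$ has a local maximum, and a local minimum at larger $z$, that is, at smaller $r$. Both persist for nearby stars, which proves (ii).

Finally, any sequence of first region stars with $\ell\to\infty$ has a subsequence that converges either to the vacuum or to a semistable solution. Statement (iv) then follows from Proposition~\ref{P:heavy}, together with $k/\ell\to1$ and $\beta/\mu^2\to1$. \hfill$\square$

\section{Summary and discussion}\label{Sec:Conclusions}

We have constructed the ground state $\ell$-boson stars in AdS for large $\ell$ and proved that their first region is radially stable. For every field mass, including $\mu=0$, this region contains stars with light rings. For large $\ell$, this proves the feature observed in Ref.~\cite{Megevand} and adds the stability that was left open there.

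The value $4/9$ does not bound the compactness of these stars. For every $\mu$, the branch passes it once $\ell$ is large. For heavy fields it does so within the stable region, whose limiting compactness $8/15$ is more than twice the asymptotically flat value $0.235$. This does not conflict with Buchdahl's theorem, which concerns isotropic fluids and is modified by $\Lambda$~\cite{Boehmer}. Nor does $C_{\rm m}>1/2$ signal a horizon, since the matter lies at $r\gg L$, where $N\approx r^2/L^2$.

Some questions remain. Our thresholds for $\ell$ and $\mu L$ are not explicit, so we do not recover the numerical onset of light rings at $\ell=6$. We have not decided whether the stable region itself crosses $4/9$ for $\mu L=0$ or $1$, and we do not claim that $2/3$ is an upper bound. Finally, our stability result is linear and radial. Non-radial perturbations require a separate study, especially since numerical work indicates that they destabilize nonrelativistic $\ell$-boson stars with $\ell\ge2$~\cite{NRS}.

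\appendix

\section{Construction of the branch}\label{existence}

In this appendix, we prove Proposition~\ref{P:branch}. Constants may depend on $\mu$ and on bounds for $(\hat u,A,E)$, but not on $\epsilon$.

\subsection{Fixed point formulation}

Let $\|v\|_1^2=\int[v'^2+(1+z^{-2})v^2]\,dz$ and $w=(1+z^2/z_w^2)^2$, with $z_w$ a large constant. The space $\cX$ is the completion of $C_c^\infty(0,\infty)$ in the norm $\|wu\|_1$. Put $F_0=1+\epsilon z^2$, and let $\cK_\epsilon$ be the operator associated with the closure of the form
\[
\kappa_\epsilon(u,v)=\int\left[F_0\,Du\,Dv+\Big(\frac{\mu^2}{z^2}+\frac{z^2}{F_0}\Big)uv\right]dz .
\]
Thus $\cK_0=-\partial_z^2+\beta/z^2+z^2$. We have $\kappa_\epsilon(v,v)\ge K^{-1}\|v\|_1^2$ uniformly for $0\le\epsilon\le1$.

Following Combes and Thomas~\cite{CT}, we conjugate by the weight:
\begin{equation}\label{conj}
\kappa_\epsilon(v/w,wv)=\kappa_\epsilon(v,v)-\int F_0(w'/w)^2v^2,\qquad F_0(w'/w)^2\le4z_w^{-2}+16\epsilon .
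\end{equation}
For large $z_w$ and small $\epsilon$, the conjugated form is at least $\frac12\kappa_\epsilon(v,v)$. By the Lax-Milgram theorem, $\|\cK_\epsilon^{-1}f\|_\cX\le K$ for every functional $f$ with $|f(wv)|\le\|v\|_1$.

We also need that $\cK_0^{-1}:L^2(w^2dz)\to\cX$ is compact, and that both $\cK_\epsilon^{-1}$ and $\cK_\epsilon^{-1}F_0^{-1}$ converge to it in operator norm. To see this, let $\epsilon_n\to0$, allowing $\epsilon_n=0$, and let $f_n\rightharpoonup f$ weakly. The functions $v_n=w\cK_{\epsilon_n}^{-1}f_n$ have bounded $\kappa_{\epsilon_n}(v_n,v_n)$. Since $z^2/F_0\ge\frac12\min\{z^2,1/\epsilon\}$, they are precompact in $L^2$. Passing to the limit in the equation identifies their limit as $v=w\cK_0^{-1}f$.

Testing the equation with $wv_n$ and using Eqn.~\eqref{conj} gives $\kappa_{\epsilon_n}(v_n,v_n)\to\kappa_0(v,v)$. Each term of the form is lower semicontinuous and $F_0\ge1$, so $Dv_n\to Dv$ in $L^2$. Hence $\|v_n-v\|_1\to0$. Because $f_n/F_0$ has the same weak limit as $f_n$, all three claims follow.

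Now insert $u=\sqrt A\,\hat u$ in Eqns.~\eqref{scaledM} and~\eqref{scaledS}. They depend on $u$ quadratically, so they also make sense for $A\le0$. For bounded $(\hat u,A,E)\in\cX\times\mathbb R^2$ and small $\epsilon$, they define a contraction for $(\cM,S)$ in the norm $\sup[(1+z)^6|\cM|+(1+z)^5|S|]$, with Lipschitz constant $O(\epsilon)$. The solution is smooth in $(\hat u,A,E)$. It differs from its value at $\epsilon=0$ by $O(\epsilon)(1+z)^{-6}$ for $\cM$ and by $O(\epsilon)(1+z)^{-3}$ for $S$. Consequently, uniformly in $z$,
\[
\sigma=1+O(\epsilon),\qquad \sigma F=F_0+O(\epsilon),\qquad \sigma\frac{F-\Omega^2}{\epsilon F}=\frac{z^2-E}{F_0}+AW[\hat u]+O(\epsilon).
\]
The same estimates hold for the derivatives with respect to $(\hat u,A,E)$. Equations~\eqref{scaled} thus become $\mathcal G_\epsilon=0$, where
\begin{equation}
\mathcal G_\epsilon(\hat u,A,E)=\left(\hat u-\cK_\epsilon^{-1}\left[\frac{E}{F_0}\hat u-AW[\hat u]\hat u+\epsilon\mathcal R_\epsilon\right],\ \int\hat u^2-1\right).
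\end{equation}
Here $\mathcal R_\epsilon$ and its derivatives are bounded functionals of the type considered above. It follows that $\mathcal G_\epsilon\to\mathcal G_0$ in $C^1$ on bounded sets, and that $\partial_{(\hat u,A)}\mathcal G_0$ is Fredholm of index zero.

Positivity of $\hat u$ is preserved among nearby solutions, uniformly for small $\epsilon$. Indeed, near a positive function, the negative part of a solution is supported where $z$ is very small or very large. There the form in Eqn.~\eqref{scaledu} is positive definite, by Hardy's inequality and the growth of $z^2/F_0$. Testing with the negative part shows that it vanishes. A nontrivial nonnegative solution is positive, by uniqueness for ordinary differential equations.

\subsection{The limit curve}

At $(A,E)=(0,E_0)$, a kernel element $(v,A_1)$ of $\partial_{(\hat u,A)}\mathcal G_0$ satisfies $(\cK_0-E_0)v=-A_1W[\hat u]\hat u$ and $\int\hat uv=0$. Testing with $\hat u$ gives $A_1=0$, and then $v=0$. So a curve of solutions passes through this point, with $dA/dE=(\int W[\hat u]\hat u^2)^{-1}>0$.

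At a positive solution with $A>0$, a kernel element corresponds to a function $v=uf\in\cX$ with
\[
(\rho f')'=\rho W_1,\qquad W_1=4\int_z^\infty(y^3-z^3)\rho f\,dy .
\]
We exclude it by a positivity argument like that of Lenzmann~\cite{Lenzmann}. The Wronskian $\rho f'$ is integrable, so $\rho f'=-\int_z^\infty\rho W_1$. For large $z$ we have $\cM\le\rho$, and $W_1$ decays faster than any power. Hence $f$ has a limit $f_\infty$, and
\[
|f(z)-f_\infty|\le o(1)\sup_{y\ge z}|f(y)|\qquad(z\to\infty).
\]
If $f_\infty=0$, then $f$ vanishes near infinity and therefore everywhere. Otherwise we may assume $f_\infty>0$. As long as $f>0$ on $(z,\infty)$, we have $W_1>0$ and $f'<0$, so $f$ and $W_1$ are positive for all $z$. But testing the linearized equation with $u$ gives $\int\rho W_1=0$, a contradiction. The derivative is therefore invertible.

It remains to continue the curve to all $E>E_0$. Testing Eqn.~\eqref{limit} with $\hat u$ gives
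\begin{equation}\label{energy}
E=\kappa_0(\hat u,\hat u)+A\int W[\hat u]\hat u^2 .
\end{equation}
Testing with $w^2\hat u$ and using $W\ge0$ bounds $\kappa_0(w\hat u,w\hat u)$ in terms of $E$. For bounded $E$, the functions $\hat u$ are thus precompact in $L^2(w^2dz)$. The last integral in Eqn.~\eqref{energy} is then bounded away from zero, so $A$ is bounded. The equation $\mathcal G_0=0$ now gives precompactness in $\cX\times\mathbb R$. Finally, $A$ cannot return to zero, because a positive solution with $A=0$ has $E=E_0$. The curve therefore extends to every $E>E_0$.

\subsection{Finite $\ell$}

Apply the implicit function theorem along the compact piece of the limit curve from slightly below $E_0$ to $\bar E$. For small $\epsilon$ we obtain a locally unique smooth curve of positive solutions of $\mathcal G_\epsilon=0$, converging in $C^1$, on which $\partial_{(\hat u,A)}\mathcal G_\epsilon$ is invertible. On this curve $A$ has exactly one zero, at $E=E_0+o(1)$. There $\hat u$ is a nodeless solution of the linear problem in AdS, that is, the lowest normal mode. The convergence of $c$, $S$ and $M/\sqrt k=\cM(0)$ follows from the estimates above.

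These solutions have $F\ge F_0/2$, so they have no horizon, and $M$ and $\sigma(\infty)$ are finite. Both ends are regular singular points of the equation for $\phi$. Finite energy selects $\phi\sim r^\ell$ at the center and $\phi\sim r^{-\gamma-1}$ at infinity, which are the boundary conditions of Ref.~\cite{Megevand}.

The linearized static equation has the same exponents, $\ell$ and $-\ell-1$, at the center, and the metric perturbation only adds sources of higher order. So a finite-energy solution of it is also $O(r^\ell)$. For large $\ell$, it therefore lies in $\cX$ and defines an element of the kernel of the full derivative of $\mathcal G_\epsilon$. That kernel is spanned by the tangent to the curve. This completes the proof.

\section{Second variation of the mass}\label{variation}

In this appendix, we prove Proposition~\ref{P:stab}. We normalize $\sigma(\infty)=1$, which rescales time by a factor $1+O(\epsilon)$.

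Perturb $(\phi,P)$ by $(\phi_1,P_1)$, and use subscripts $1$ and $2$ for the terms of first and second order. With $V=\frac12(\mu^2r^2+k^2)|\phi|^2$, the constraints~\eqref{constraints} give
\begin{equation}\label{firstvar}
\partial_r(\sigma m_1)=\sigma(NT_1+V_1),\qquad \partial_r(\sigma m_2)=\sigma\left(NT_2+V_2-\frac{2m_1T_1}{r}\right).
\end{equation}
Integrating the first identity shows that $\partial_t\phi=\delta M/\delta P$ and $\partial_tP=-\delta M/\delta\phi$. The second gives
\begin{equation}\label{cH1}
\cH=\int\sigma(NT_2+V_2)\,dr-\omega\int\mathrm{Im}(\bar\phi_1P_1)\,dr-2\int\frac{\sigma m_1T_1}{r}\,dr .
\end{equation}
The first integral defines the square of the energy norm. On the background, $\phi>0$ and $P=i\omega r^2\phi/(\sigma N)$. Writing $\phi_1=f\phi$ with complex $f$, and using the static equation for $\phi$, we find
\begin{equation}\label{cH2}
\cH=\frac12\int\sigma N\left[r^2\phi^2|\partial_rf|^2+\frac{|P_1-fP|^2}{r^2}\right]dr-2\int\frac{\sigma m_1T_1}{r}\,dr .
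\end{equation}

The last two terms of Eqn.~\eqref{cH1} are compact with respect to the energy norm. For the first of them, this is the discreteness of the normal mode spectrum in AdS. For the second, note that $|T_1|\le2\sqrt{TT_2}$, so the term is bounded by $K(\int NT_2)^{1/2}(\int m_1^2T/r^2)^{1/2}$. The values $m_1(r)$ are uniformly bounded linear functionals of the perturbation, and $\int T/r^2\,dr<\infty$. Dominated convergence then gives compactness. The same bounds show that $\cH$ depends continuously on $E$ in operator norm, down to $A=0$, where its last term disappears.

The form splits into two sectors. In the sector $(\mathrm{Im}\,\phi_1,\mathrm{Re}\,P_1)$ we have $m_1=Q_1=0$. By Eqn.~\eqref{cH2}, $\cH$ is nonnegative there and vanishes only on the phase rotation. It is therefore coercive modulo that rotation.

In the sector $(\mathrm{Re}\,\phi_1,\mathrm{Im}\,P_1)$ we impose $Q_1=0$. After dividing by $\sqrt A$, this constraint is continuous down to $A=0$. At $A=0$, Eqn.~\eqref{cH2} is nonnegative and vanishes only on the change of amplitude, which violates the constraint. So $\cH$ is coercive at the beginning of the branch.

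Suppose that coercivity is first lost at some $E\le\bar E$. By compactness, $\cH$ is nonnegative there and has a nonzero null vector with $Q_1=0$. By the Lagrange multiplier rule, this vector solves the linearized static equations, with the multiplier acting as the perturbation of $\omega$. By Proposition~\ref{P:branch}, it is a multiple of the tangent to the branch. Hence $dM/dE=\omega\,dQ/dE=0$. This cannot happen inside the first region, which proves the first assertion.

For the second assertion, let $u$ be the limiting solution at $E$, and take a real $f\in C_c^\infty(0,\infty)$ with $\int\rho f\,dz=0$. At finite $\ell$ use the perturbation $(\phi_1,P_1)=f_n\cdot(\phi,P)$, where $f_n$ is $f$ plus the constant that makes $Q_1=0$. This constant tends to zero. The first term of Eqn.~\eqref{cH2} equals $\frac12\sqrt\epsilon\,(\int\rho f'^2dz+o(1))$. Moreover,
\[
T_1=2f_nT+r^2\phi\,\partial_r\phi\,\partial_rf,\qquad \partial_r(\sigma m_1)=2\sigma f_n\,\partial_rm+\sigma Nr^2\phi\,\partial_r\phi\,\partial_rf .
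\]
In the variable $z$, the terms with $\partial_rf$ are of relative order $\epsilon$. Hence $\sqrt\epsilon\,m_1\to\xi=2\int_z^\infty\rho f$ uniformly. Since $2T\,dr/r=\epsilon\,dS$ and $-S'\to z^3\rho$ in $L^1$, we obtain
\[
\frac{\cH}{\sqrt\epsilon}\to\frac12\int\rho f'^2\,dz-2\int z^3\rho f\xi\,dz=\frac12\int\left(\rho f'^2-3z^2\xi^2\right)dz=\frac12H[uf].
\]
The left side is nonnegative on the closure of the first region. The functions $uf$ are dense in the domain of $H$, so $H\ge0$.

\end{document}
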